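\documentclass[11pt,leqno]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{deflemma}[theorem]{Definability Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\IB}{\mathcal{I}(\mathcal{B})}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ol}{\overline}
\newcommand{\jump}[1]{\emptyset^{(#1)}}
\newcommand{\pf}{\noindent{\it Proof.}\ \ }
\newcommand{\eop}{\hfill$\diamondsuit$\par\medskip}

\title{Coding Finite Graphs in Lattices of\\ Computably Enumerable Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
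\maketitle

\section*{Preface}

Undecidability proofs for quite different structures pass through one theorem of Nies \cite{Nies97}, \cite[Main Theorem 5.2.1]{Nies98}: the lattice $\IB$ of $\Sigma^0_k$-ideals of an effectively dense $\Sigma^0_k$-boolean algebra $\BB$ has a hereditarily undecidable theory. It has been applied to intervals of the lattice $\EE$ of computably enumerable (c.e.) sets and to polynomial time degrees \cite[Chapter 6]{Nies98}, and more recently to primitive recursive many-one degrees by Kalmurzayev, Bazhenov and Iskakov \cite{KBI}. Wang \cite{Wang} uses it in a sufficient condition for the undecidability of the $K$-degrees.

Nies's proof is a reduction. He builds a separating ideal, shows that the $\Sigma^0_3$-ideals above it are uniformly definable, and finds the lattice of $\Sigma^0_3$-sets as an interval among them. He then invokes, in relativized form, the hereditary undecidability of $\Th(\EE)$, due to Herrmann \cite{Herrmann} and Harrington. Most of the work lies in this last step. Its proof in \cite[Chapter 4]{Nies98}, which simplifies the one in Harrington and Nies \cite{HN}, uses small major subsets, Friedberg splittings, Harrington's ideal definability lemma, a hyperhypersimple set and a maximal set. Nies \cite{Nies00} later interpreted true arithmetic in $\Th(\IB)$, by an argument which he describes in \cite{Nies98} as much harder. That later result is not reproved here.

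We give a short proof of the hereditary undecidability theorem by coding finite graphs directly in $\IB$. It needs no theorem about $\EE$ and no priority construction. Only two results are quoted: the Limit Lemma and the undecidability theorem for finite graphs. The point is to construct in $\BB$ a tree in which the successors of each node converge to an ultrafilter. On such a tree, passing to a limit is a first-order operation. Hence the Limit Lemma alone lets c.e.\ parameters describe sets of any prescribed arithmetical complexity.

Several ingredients come from earlier work. The operator (\ref{D}) is the formula of \cite[Lemma 5.2.3]{Nies98}, which derives from Harrington's ideal definability lemma; the inductive proof of that lemma also iterates such a formula. The correspondence between Cantor--Bendixson derivatives and jumps is familiar from countable $\Pi^0_1$ classes \cite{CCSSW}. Taking vertices as columns and witnessing edges on a cohesive set of rows follows \cite[Section 4.4]{Nies98}, and this style of coding goes back to Rubin's work on boolean pairs \cite{Rubin}. Our contribution is the tree of Lemma \ref{tree} and the direct coding which it permits.

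\section{Effectively dense boolean algebras}

We follow the definitions in \cite[Section 5.1]{Nies98}. A {\it c.e.\ boolean algebra} $\BB$ is given by a c.e.\ preordering $\preceq$ of $\NN$ and computable binary functions $\vee,\wedge$ which induce a boolean algebra with $0\neq1$ on the equivalence classes of $\preceq$. Numbers are thus {\it indices} for elements, and computations with elements are always carried out on indices. A complement can be found by a search, so the difference $x-y$ is computable. We call $\BB$ {\it effectively dense} if there is a computable function $F$ on indices such that, in $\BB$,
\[
F(x)\le x \ \text{ for all } x, \qquad 0<F(x)<x \ \text{ for all } x\neq 0 .
\]
An ideal is c.e.\ if the set of indices of its members is c.e. Every c.e.\ set of indices generates a c.e.\ ideal. The c.e.\ ideals form a lattice $\IB$ under inclusion. For $k\ge1$, relativizing these definitions to $\jump{k-1}$ gives the effectively dense {\it $\Sigma^0_k$-boolean algebras} and their lattices $\IB$ of $\Sigma^0_k$-ideals.

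A theory is {\it hereditarily undecidable} if none of its subsets containing all the logically valid sentences is computable.

\begin{maintheorem}[Nies]\label{main}
For each $k\ge 1$ and each effectively dense $\Sigma^0_k$-boolean algebra $\BB$, the theory of $\IB$ is hereditarily undecidable.
\end{maintheorem}

Here are the two results we quote. A {\it graph} is a structure $(V,E)$ with $V\neq\emptyset$ and $E\subseteq V\times V$, in the language with equality.

\begin{fact}[Lavrov \cite{Lavrov}]\label{graphs}
There is no computable set of sentences which contains all the valid sentences in the language of graphs, and contains only sentences true in every finite graph.
\end{fact}

\begin{fact}[Shoenfield's Limit Lemma; see {\cite[Chapter III]{Soare}}]\label{limit}
If $S\le_T Z'$, there is a $\{0,1\}$-valued function $g\le_T Z$ such that $S(x)=\lim_t g(x,t)$ for all $x$.
\end{fact}

From now on $\BB$ is fixed and effectively dense. We write the proof for $k=1$. For general $k$, read ``computable'', ``c.e.'' and the jumps in Lemmas \ref{tree}--\ref{edges} relative to $\jump{k-1}$. The final translation of sentences uses a fixed finite list of formulas, and so needs no oracle.

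The complemented elements of $\IB$ are exactly the principal ideals $[0,x]$. Identifying $x$ with $[0,x]$, we may therefore quantify over $\BB$, and use its operations and the relation $x\in X$, in the first-order language of $\IB$. In particular it makes sense to say that a formula with parameters from $\IB$ defines an ideal of $\BB$. {\it An ideal defined in this way need not be c.e.} The letters $X,Y,Z$ will range over $\IB$, and $J,K$ over arbitrary ideals.

\section{A tree of convergent sequences}

Let $\sigma,\tau$ range over $\NN^{<\omega}$, and let $\sigma t$ be $\sigma$ followed by the number $t$. ``Almost all'' means all but finitely many.

\begin{lemma}\label{tree}
There is a $\emptyset'$-computable family $(a_\sigma)$ of nonzero elements of $\BB$, with $a_\emptyset=1$, such that the following hold.
\begin{enumerate}
\item[(i)] For each $\sigma$, the elements $a_{\sigma0},a_{\sigma1},\ldots$ are pairwise disjoint and below $a_\sigma$.
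\item[(ii)] For each $\sigma$ and each $x\in\BB$, either $a_{\sigma t}\le x$ for almost all $t$, or $a_{\sigma t}\wedge x=0$ for almost all $t$.
\item[(iii)] For each c.e.\ set $W\subseteq\NN^{<\omega}$, the ideal $[W]$ generated by $\{a_\sigma:\sigma\in W\}$ is c.e.
\end{enumerate}
\end{lemma}

\pf Let $b_t$ be the element with index $t$. Given $a_\sigma\neq0$, put $r_0=a_\sigma$ and
\[
a_{\sigma t}=F(r_t),\qquad q_t=r_t-a_{\sigma t},\qquad
r_{t+1}=\begin{cases} q_t & \text{if } q_t\wedge b_t=0,\\ q_t\wedge b_t & \text{otherwise.}\end{cases}
\]
The oracle $\emptyset'$ decides which case applies. By induction on $t$ and the choice of $F$, all these elements are nonzero. For $u>t$ we have $a_{\sigma u}\le r_{t+1}$. Now $r_{t+1}$ is disjoint from $a_{\sigma t}$, which gives (i). It is also either below $b_t$ or disjoint from $b_t$, which gives (ii).

For (iii), note that the computation of $a_\sigma$ from $1$ asks finitely many questions of the form ``is $q\wedge b=0$?''. Whatever answers are supplied, it runs through a descending sequence of elements, because $F(x)\le x$ for all $x$. Let $a_{\sigma,s}$ be its output if we answer ``yes'' only when $s$ steps in the enumeration of $\preceq$ confirm that $q\wedge b=0$. The map $(\sigma,s)\mapsto a_{\sigma,s}$ is computable. If all the answers are right, as happens for large $s$, then $a_{\sigma,s}=a_\sigma$. If some answer is wrong, the computation continues with an element $q\wedge b$ which equals $0$, and so $a_{\sigma,s}=0$. Hence $[W]$ is generated by the c.e.\ set $\{a_{\sigma,s}:\sigma\in W,\ s\in\NN\}$. \eop

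By (i), the $a_\sigma$ with $\sigma$ of a fixed length are pairwise disjoint. By (ii),
\[
p_\sigma=\{x\in\BB: a_{\sigma t}\le x \text{ for almost all } t\}
\]
is an ultrafilter, and it contains $a_\sigma$. By (iii), $U_n=[\NN^n]$ belongs to $\IB$ for each $n$.

\section{The definability lemma}

We will use ideals to name sets of nodes. For $S\subseteq\NN^{n+1}$ let
\[
\partial S=\{\sigma\in\NN^n:\sigma t\in S\text{ for infinitely many }t\}.
\]

\begin{definition}
For an ideal $J$, let $\supp_n J=\{\sigma\in\NN^n: a_\sigma\notin J\}$. We say that $J$ {\rm represents} a set $S\subseteq\NN^n$ if, for all $\sigma\in\NN^n$ and all $x\le a_\sigma$,
\[
x\notin J\ \Leftrightarrow\ \sigma\in S\ \&\ x\in p_\sigma .
\]
\end{definition}

Taking $x=a_\sigma$ shows that in this case $\supp_nJ=S$. The first-order counterpart of $\partial$ is
\begin{equation}\label{D}
D_n(J)=\{x\in\BB:\ \exists r\in U_{n+1}\ \forall s\in U_{n+1}\ [(x-r)\wedge s\in J]\}.
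\end{equation}

\begin{lemma}\label{der}
For every ideal $J$, the set $D_n(J)$ is an ideal which represents $\partial(\supp_{n+1}J)$.
\end{lemma}

\pf Let $\tau$ range over $\NN^{n+1}$. Each member of $U_{n+1}$ is below a finite supremum of the pairwise disjoint elements $a_\tau$. It follows that
\begin{equation}\label{ae}
x\in D_n(J)\ \Leftrightarrow\ x\wedge a_\tau\in J\text{ for almost all }\tau .
\end{equation}
Indeed, from left to right take $s=a_\tau$ for the $a_\tau$ disjoint from $r$. From right to left let $r$ be the supremum of the exceptional $a_\tau$. By (\ref{ae}), $D_n(J)$ is an ideal.

Now let $x\le a_\sigma$, where $\sigma\in\NN^n$. Then $x\wedge a_\tau=0$ unless $\tau$ has the form $\sigma t$. If $x\notin p_\sigma$, then also $x\wedge a_{\sigma t}=0$ for almost all $t$, so $x\in D_n(J)$. If $x\in p_\sigma$, then $x\wedge a_{\sigma t}=a_{\sigma t}$ for almost all $t$. So in this case $x\notin D_n(J)$ iff $a_{\sigma t}\notin J$ for infinitely many $t$. \eop

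\begin{deflemma}\label{def}
For each $d\ge1$ there is a formula $\psi_d(x;\ol P)$ such that every set $M\subseteq\NN^2$ with $M\le_T\jump{d}$ is represented by an ideal which $\psi_d$ defines from suitable parameters in $\IB$.
\end{deflemma}

\pf Applying the Limit Lemma $d$ times, we obtain a computable set $S\subseteq\NN^{d+2}$ with $\partial^dS=M$. The ideal $L=[\NN^{d+2}-S]$ is c.e. Since the $a_\tau$ on level $d+2$ are nonzero and pairwise disjoint, $\supp_{d+2}L=S$. By Lemma \ref{der}, applied $d$ times, the ideal
\[
D_2(D_3(\cdots D_{d+1}(L)\cdots))
\]
represents $M$. By (\ref{D}), it is defined from $L,U_3,\ldots,U_{d+2}$ by a formula which depends only on $d$. \eop

The {\it trace} of $X\in\IB$ is the set
\[
\widehat X=\{\tau\in\NN^2: X\cap p_\tau\neq\emptyset\}.
\]
We picture $\NN^2$ as an array in which $(i,t)$ lies in row $i$. Thus, for $M\subseteq\NN^2$, the set $\partial M$ consists of the rows in which $M$ is infinite.

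\begin{lemma}\label{rel}
For each $d\ge 1$ there is a formula $\rho_d(X,Y;\ol P)$ with the following property. Given sets $M_0,M_1\subseteq\NN^2$ computable in $\jump{d}$, there are parameters $\ol P$ such that, for all $X,Y\in\IB$,
\[
\rho_d(X,Y;\ol P)\ \Leftrightarrow\ \partial(M_0\cap\widehat X)\cap\partial(M_1\cap\widehat Y)\text{ is infinite.}
\]
\end{lemma}

\pf Let $J_0,J_1$ be the ideals representing $M_0,M_1$ given by Lemma \ref{def}. Write $J:X$ for the ideal $\{x:\forall s\in X\ [x\wedge s\in J]\}$. For $\tau\in\NN^2$ and $s\in\BB$, we have $a_\tau\wedge s\notin J_0$ iff $\tau\in M_0$ and $s\in p_\tau$. Hence $\supp_2(J_0:X)=M_0\cap\widehat X$, and likewise $\supp_2(J_1:Y)=M_1\cap\widehat Y$. By Lemma \ref{der}, the ideals
\[
K_0=D_1(J_0:X),\qquad K_1=D_1(J_1:Y)
\]
represent $S_0=\partial(M_0\cap\widehat X)$ and $S_1=\partial(M_1\cap\widehat Y)$, respectively.

The ideal $K_0\vee K_1=\{x_0\vee x_1:x_0\in K_0,\ x_1\in K_1\}$ satisfies $\supp_1(K_0\vee K_1)=S_0\cap S_1$. For, if $i\notin S_j$, then $a_i\in K_j$. Conversely, if $a_i=x_0\vee x_1$ with $x_j\in K_j$, then some $x_j$ is in the ultrafilter $p_i$, and so $i\notin S_j$. By Lemma \ref{der} once more, $S_0\cap S_1$ is infinite iff
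\[
1\notin D_0\bigl(D_1(J_0:X)\vee D_1(J_1:Y)\bigr).
\]
Let $\rho_d$ express this. Its parameters are $U_1$, $U_2$ and those defining $J_0,J_1$. \eop

\section{Coding finite graphs}

For $v\in\NN$ let $\NN^{[v]}=\{\langle v,t\rangle:t\in\NN\}$, where $\langle\cdot,\cdot\rangle$ is a computable pairing function. We call $\NN\times\NN^{[v]}$ the {\it $v$-th column} of the array. For $X\in\IB$ let
\[
R_v(X)=\partial\bigl(\widehat X\cap(\NN\times\NN^{[v]})\bigr).
\]
First we choose a set of rows which none of the sets $R_v(X)$ splits. This is the usual construction of a cohesive set. As always, $\subseteq^*$ denotes inclusion up to finitely many elements.

\begin{lemma}\label{coh}
There are $d\ge1$ and an infinite set $C\le_T\jump{d}$ such that, for all $v$ and all $X\in\IB$, either $C\subseteq^*R_v(X)$ or $C\cap R_v(X)$ is finite.
\end{lemma}

\pf Let $X_e$ be the ideal generated by the $e$-th c.e.\ set of indices. Since $(a_\sigma)$ is $\emptyset'$-computable, ``$i\in R_v(X_e)$'' is an arithmetical relation in $i,v,e$. So, for some $m$, the sets $R_v(X)$ can be arranged in a uniformly $\jump{m}$-computable list $Q_0,Q_1,\ldots$. Put $G_0=\NN$. Let $G_{j+1}=G_j\cap Q_j$ if this set is infinite, and $G_{j+1}=G_j-Q_j$ otherwise. Each $G_j$ is infinite. Let $c_j$ be the least element of $G_j$ greater than $c_0,\ldots,c_{j-1}$. The set $C=\{c_0,c_1,\ldots\}$ is computable in $\jump{m+2}$, and $C\subseteq^*G_j$ for every $j$. \eop

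Fix such $d$ and $C$; they do not depend on the graph to be coded. Split $C$ into pairwise disjoint infinite sets $H_{v,w}\le_T C$ $(v,w\in\NN)$. For instance, let $H_{v,w}=\{c_j:j\in\NN^{[\langle v,w\rangle]}\}$. The rows in $H_{v,w}$ will be responsible for the edge from $v$ to $w$.

Let $V\subseteq\NN$ be finite and nonempty. To each $X\in\IB$ we assign the set of vertices
\[
\pi(X)=\{v\in V: C\subseteq^*R_v(X)\}.
\]
For $v\in V$, the trace of the c.e.\ ideal $A_v=[\NN\times\NN^{[v]}]$ is exactly the $v$-th column. So $R_v(A_v)=\NN$ and $R_w(A_v)=\emptyset$ for $w\neq v$, whence
\begin{equation}\label{single}
\pi(A_v)=\{v\}.
\end{equation}

\begin{lemma}\label{edges}
For each $E\subseteq V\times V$ there are parameters $\ol P_E$ such that, for all $X,Y\in\IB$,
\[
\rho_d(X,Y;\ol P_E)\ \Leftrightarrow\ E\cap\bigl(\pi(X)\times\pi(Y)\bigr)\neq\emptyset .
\]
\end{lemma}

\pf Apply Lemma \ref{rel} to the $\jump{d}$-computable sets
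\[
M_0=\bigcup_{(v,w)\in E}H_{v,w}\times\NN^{[v]},\qquad
M_1=\bigcup_{(v,w)\in E}H_{v,w}\times\NN^{[w]} .
\]
Since the sets $H_{v,w}$ are pairwise disjoint,
\[
\partial(M_0\cap\widehat X)\cap\partial(M_1\cap\widehat Y)
=\bigcup_{(v,w)\in E}H_{v,w}\cap R_v(X)\cap R_w(Y).
\]
This finite union is infinite iff one of its terms is. Since $H_{v,w}$ is an infinite subset of $C$, Lemma \ref{coh} shows that the term for $(v,w)$ is infinite iff $v\in\pi(X)$ and $w\in\pi(Y)$. \eop

\noindent{\it Proof of the Main Theorem.}\ \ We use two lists $\ol P,\ol Q$ of parameter variables and the coding scheme
\begin{align*}
X\sim Y\ &\equiv\ \rho_d(X,Y;\ol Q),\\
\varphi_{dom}(X)\ &\equiv\ X\sim X\ \&\ \forall Y\,\forall Z\,[X\sim Y\ \&\ X\sim Z\ \Rightarrow\ Y\sim Z],\\
\varphi_{edge}(X,Y)\ &\equiv\ \rho_d(X,Y;\ol P).
\end{align*}
The correctness condition $\alpha(\ol P,\ol Q)$ says that $\varphi_{dom}$ defines a nonempty set, on which $\sim$ is an equivalence relation compatible with $\varphi_{edge}$.

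Given a finite graph $(V,E)$ with $V\subseteq\NN$, let $\ol P=\ol P_E$ and $\ol Q=\ol P_\Delta$, where $\Delta=\{(v,v):v\in V\}$. By Lemma \ref{edges}, $X\sim Y$ iff $\pi(X)\cap\pi(Y)\neq\emptyset$. Therefore $\varphi_{dom}(X)$ holds iff $\pi(X)$ is a singleton: the first clause says that $\pi(X)\ne\emptyset$, and if $\pi(X)$ contains distinct $v,w$, then by (\ref{single}) the second clause fails for $Y=A_v$, $Z=A_w$. Every singleton occurs, again by (\ref{single}). If $\pi(X)=\{v\}$ and $\pi(Y)=\{w\}$, then $X\sim Y$ iff $v=w$, and $\varphi_{edge}(X,Y)$ iff $(v,w)\in E$. So $\alpha$ holds, and the graph coded on the $\sim$-classes is isomorphic to $(V,E)$.

For a sentence $\beta$ in the language of graphs, obtain $\widetilde\beta$ by relativizing the quantifiers to $\varphi_{dom}$ and replacing equality by $\sim$ and the edge relation by $\varphi_{edge}$. Let
\[
\beta^*\ \equiv\ \forall\ol P\,\forall\ol Q\,[\alpha(\ol P,\ol Q)\Rightarrow\widetilde\beta(\ol P,\ol Q)].
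\]
The map $\beta\mapsto\beta^*$ is computable. If $\beta$ is valid, so is $\beta^*$. If $\beta$ fails in some finite graph, then $\beta^*$ fails in $\IB$. Hence, if some computable $T\subseteq\Th(\IB)$ contained all the valid sentences, the set $\{\beta:\beta^*\in T\}$ would contradict Fact \ref{graphs}. \eop

\begin{remark}{\rm
In \cite[Section 6.1]{Nies98}, a lattice $\IB$ for an effectively dense $\Sigma^0_3$-boolean algebra is coded in the lattice of c.e.\ sets modulo finite sets. That coding does not use the theorem of Herrmann and Harrington. So the undecidability of $\Th(\EE)$, an ingredient of the original proof of the Main Theorem, can now be derived from the Main Theorem without circularity.}
\end{remark}

\end{document}
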